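\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ul{\underline}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}
\title{\bf Transition waves for time heterogeneous\\ KPP equations:\\
a short proof by Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nadin and Rossi on generalized
transition waves for the equation
$$\partial_t u-\Delta u=f(t,u),\quad x\in\R^N,\ t\in\R,$$
with $f$ of KPP type and merely bounded and measurable in $t$. If $\ul\mu$ is
the least mean of $f_u'(\cdot,0)$, the theorem says that every number above
$2\sqrt{\ul\mu}$, and none below, is the least mean of the speed of a wave.
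We first bound the distance between the nonlinear and the linearized flows by
Duhamel's formula. For an exponential datum, this bound leads to existence. For
a small step datum, it leads to non-existence. No subsolution has to be
constructed, and neither compactness nor the strong maximum principle is used.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the wave solutions of the reaction-diffusion
equation
\begin{equation}\label{main}
\partial_t u-\Delta u=f(t,u),\quad x\in\R^N,\ t\in\R.
\end{equation}
The states $0$ and $1$ are steady, and between them $f(t,\cdot)$ is positive
and bounded by its linearization $\mu(t)u$, where $\mu(t):=f_u'(t,0)$. The model
case is $f(t,u)=\mu(t)u(1-u)$.

When $f$ does not depend on $t$, there are planar traveling waves
$\phi(x\cdot e-ct)$ connecting $1$ to $0$ exactly for $c\geq2\sqrt\mu$
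\cite{AW,KPP}. When $f$ is periodic in $t$, one lets the profile be periodic in
$t$ too, and the same condition holds with $\mu$ replaced by its average
\cite{Nadin,NRX}. For a general dependence on time, the speed must also be
allowed to vary. The resulting notion is due to Berestycki and Hamel
\cite{BH1,BH2} and to Shen \cite{Shen1}.

\begin{defi}\label{def:wave}
Let $e\in\mathbb{S}^{N-1}$. A solution $u$ of \eqref{main}, defined for all
$t\in\R$, is a {\em generalized transition wave} in the direction $e$, with
{\em speed} $c\in L^\infty(\R)$ and {\em profile} $\phi:\R\times\R\to[0,1]$, if
$u(x,t)=\phi\big(x\cdot e-\int_0^tc(s)\,ds,\,t\big)$ and
$$\lim_{z\to-\infty}\phi(z,t)=1,\qquad\lim_{z\to+\infty}\phi(z,t)=0,\qquad
\text{uniformly in }t\in\R.$$
\end{defi}

Shen \cite{Shen2} constructed such waves for uniquely ergodic coefficients.
Nadin and Rossi \cite{NR} then removed all structural assumptions on the
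dependence in time, and showed that the threshold for existence is governed by
the least mean of $\mu$. Their theorem was extended to equations which are in
addition periodic in space by Rossi and Ryzhik \cite{RR} and by Nadin and Rossi
\cite{NR2}. For the model nonlinearity with $\mu$ locally H\"older continuous,
Salako and Shen \cite{SS1,SS2} allowed $\mu$ to be unbounded, and also obtained
a wave at the threshold.

We reprove here the main theorem of \cite{NR} under its original hypotheses.
We have two aims.
\begin{itemize}
\item Derive existence and non-existence from one and the same elementary
estimate.
\item Obtain the behavior of the wave at $-\infty$ without passing to the limit
in time translates of the equation.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the result}

\subsection{Hypotheses}

Solutions take their values in $[0,1]$. As in \cite{NR}, they are strong
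solutions: they belong to $W^{2,1}_{N+1,loc}$, hence are continuous, and they
satisfy the equation almost everywhere. The assumptions on $f$ are also those of
\cite{NR}.

\begin{hyp}\label{hyp}
For each $u\in[0,1]$, $f(\cdot,u)\in L^\infty(\R)$. Uniformly in $t$, the map
$f(t,\cdot)$ is Lipschitz continuous on $[0,1]$ and $C^1$ near $0$. With
$\mu(t):=f_u'(t,0)$, there are $C>0$ and $\nu,\delta\in(0,1]$ such that, for
a.e.~$t$,
\begin{gather*}
f(t,0)=f(t,1)=0,\qquad f(t,u)\leq\mu(t)u\ \text{ for }u\in[0,1],\\
f(t,u)\geq\mu(t)u-Cu^{1+\nu}\ \text{ for }u\in[0,\delta].
\end{gather*}
Finally, $f_0(u):=\essinf_{t\in\R}f(t,u)$ is positive for every $u\in(0,1)$.
\end{hyp}

\subsection{Existence and non-existence of generalized transition waves}

\begin{defi}[\cite{NR}]
The {\em least mean} of $g\in L^\infty(\R)$ is the number
$$\ul g:=\sup_{T>0}\,\inf_{t\in\R}\frac1T\int_t^{t+T}g(s)\,ds.$$
\end{defi}

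Since $\mu\geq2f_0(1/2)$ a.e., we have $\ul\mu>0$. The following is Theorem 2.3
of \cite{NR}.

\begin{thm}[Nadin and Rossi]\label{thm}
Let Hypothesis \ref{hyp} hold and fix $e\in\mathbb{S}^{N-1}$.

1) If $\gamma>2\sqrt{\ul\mu}$, then \eqref{main} has a generalized transition
wave in the direction $e$ whose speed satisfies $\ul c=\gamma$ and whose profile
is strictly decreasing in $z$.

2) The speed of any generalized transition wave in the direction $e$ satisfies
$\ul c\geq2\sqrt{\ul\mu}$.
\end{thm}

Let us compare our proof with the earlier ones. The proof in \cite{NR} starts
from two reformulations of the least mean, as a limit and as
$$\ul g=\sup_{A\in W^{1,\infty}(\R)}\essinf_{\R}\,(A'+g).$$
The corrector $A$ enters two subsolutions. One is a difference of exponentials
and serves for part 1). The other is compactly supported, is built on a lemma
of \cite{BHR}, and serves for part 2). Part 1) further requires two compactness
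arguments, a weak limit of time translates of the reaction term, and the strong
maximum principle. The corrector and the first subsolution are also the basis of
the construction of Salako and Shen, see \cite[Lemmas 2.2 and 2.4]{SS1}. The
method of Zlato\v s \cite[Lemma 2.1]{Z} needs no corrector: it produces a
subsolution by composing a solution of the linearized equation with a concave
function. However, its gradient condition is pointwise in time. For
\eqref{main} it reaches the decay rates $\kappa$ with $\kappa^2<\essinf\mu$,
whereas the theorem calls for all those with $\kappa^2<\ul\mu$.

In the present paper, the two reformulations and the two subsolutions are
replaced by Lemma \ref{lem}, whose proof takes three lines. The compactness
arguments and the strong maximum principle are replaced by dominated
convergence and the positivity of the heat kernel.

Several ingredients are borrowed. The speed $\kappa+\mu/\kappa$, the
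approximating Cauchy problems and the quantity $\theta$ in Section
\ref{sec:ex} come from \cite{NR}. Monotone approximation from the distant past
is a familiar device, see for instance \cite{SS2,ShSh}. For homogeneous concave
$f$, Guo, Wang and Zhou \cite{GWZ} use the same limit to recover entire solutions
from solutions of the linearized equation. Adding $Lu$ to both sides of an
equation to make it monotone is classical \cite{Sat}, and so is the study of
waves through monotone integral equations \cite{D}. In part 2), the idea of
iterating an order-preserving map, bounded below on small data by a linear one,
is that of Weinberger \cite{W}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the result}

The waves of Definition \ref{def:wave} depend on $x$ only through $x\cdot e$,
so it suffices to treat waves moving to the right in dimension $N=1$. We write
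$u(t)$ for $u(\cdot,t)$.

Fix $L$ strictly larger than the Lipschitz constant of $f$ in $u$. Then
$$F(t,u):=Lu+f(t,u)$$
is strictly increasing in $u$. The function $f_0$ is Lipschitz continuous.
Outside a null set of times, which plays no role below, we have
$0\leq\mu(t)\leq L$, $f(t,\cdot)\geq f_0\geq0$, and
\begin{equation}\label{defect}
0\leq\mu(t)u-f(t,u)\leq Cu^p\qquad\text{for all }u\in[0,1],\ p\in(1,1+\nu].
\end{equation}
Here $C$ has been enlarged so that $C\geq L\delta^{-\nu}$, which takes care of
$u\in[\delta,1]$.

Next, let $0<\lambda<\ul\mu$. By definition, there is $T_0>0$ such that the
integral of $\mu$ over any interval of length $T_0$ is at least $\lambda T_0$.
As $\mu\geq0$, it follows that
\begin{equation}\label{mean}
\int_s^t\mu\geq\lambda(t-s-T_0)\qquad\text{for all }s\leq t.
\end{equation}

\subsection{Properties of the Cauchy problem}

Let $G_t(y):=(4\pi t)^{-1/2}e^{-y^2/4t}$. The only result we quote is the basic
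one on the heat equation (see, e.g., \cite{LSU}). For bounded measurable $w_0$
and $h$, the problem $\partial_tw-\partial_{xx}w=h$ in $\R\times(s,s')$, with
$w(t)\to w_0$ in $L^1_{loc}$ as $t\to s^+$, has a unique bounded distributional
solution. It is given by Duhamel's formula
$w(t)=G_{t-s}*w_0+\int_s^tG_{t-\tau}*h(\tau)\,d\tau$, and for $t>s$ it is
continuous and in $W^{2,1}_{q,loc}$ for all $q<\infty$.

Denote the linearized flow by
$$S(t,s)w:=e^{\int_s^t\mu}\,G_{t-s}*w.$$
Applying the above result to $e^{Lt}u$ and to $e^{-\int_0^t\mu}u$, we see that
\eqref{main} for $t>s$, with datum $u(s)$, is equivalent to each of the
identities
\begin{align}
u(t)&=e^{-L(t-s)}G_{t-s}*u(s)
+\int_s^te^{-L(t-\tau)}G_{t-\tau}*F(\tau,u(\tau))\,d\tau,\label{DL}\\
u(t)&=S(t,s)u(s)
-\int_s^tS(t,\tau)\big[\mu(\tau)u(\tau)-f(\tau,u(\tau))\big]\,d\tau.\label{Dmu}
\end{align}
The right-hand side of \eqref{DL} is nondecreasing in the datum and in $u$, it
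takes values in $[0,1]$, and it is a contraction in $u$ for the sup norm on time
intervals of length $1/(4L)$. Picard iteration therefore gives the usual facts:
each measurable datum with values in $[0,1]$ generates a unique solution, and
ordered data generate ordered solutions. Comparing a solution with its
translates, we see that it is nonincreasing in $x$ if its datum is.

Both parts of the theorem rest on the following estimate.

\begin{lem}\label{lem}
Let $v_0\geq0$ be measurable, with at most exponential growth. Set
$v(t):=S(t,s)v_0$ and let $w$ solve \eqref{main} for $t>s$, with
$w(s)=\min(v_0,1)$. Then, for $t>s$ and $p\in(1,1+\nu]$,
$$0\leq v(t)-w(t)\leq
S(t,s)(v_0-1)_++C\int_s^tS(t,\tau)\big[v(\tau)^p\big]\,d\tau.$$
\end{lem}

\begin{proof}
By \eqref{Dmu},
$$v(t)-w(t)=S(t,s)(v_0-1)_+
+\int_s^tS(t,\tau)\big[\mu(\tau)w(\tau)-f(\tau,w(\tau))\big]\,d\tau.$$
By \eqref{defect} the bracket is nonnegative, whence $w\leq v$. By
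\eqref{defect} again, the bracket is then at most $Cw(\tau)^p\leq Cv(\tau)^p$.
\end{proof}

\subsection{Construction of the waves when
\texorpdfstring{$\ul c>2\sqrt{\ul\mu}$}{the least mean speed is supercritical}}
\label{sec:ex}

We apply Lemma \ref{lem} to an exponential.

\begin{proof}[Proof of Theorem \ref{thm} part 1)]
Let $\kappa\in(0,\sqrt{\ul\mu})$ solve $\kappa+\ul\mu/\kappa=\gamma$, and set
$$c(t):=\kappa+\frac{\mu(t)}\kappa,\qquad X(t):=\int_0^tc,\qquad
\psi(x,t):=e^{-\kappa(x-X(t))}.$$
The least mean commutes with increasing affine maps, so $\ul c=\gamma$. Since
$G_r*e^{-kx}=e^{k^2r}e^{-kx}$ and $\kappa X'=\kappa^2+\mu$, we have, for $s<t$
and $p\geq1$,
\begin{equation}\label{power}
S(t,s)\big[\psi(s)^p\big]
=\exp\Big(-(p-1)\int_s^t(\mu-p\kappa^2)\Big)\,\psi(t)^p.
\end{equation}
In particular $S(t,s)\psi(s)=\psi(t)$. As $\kappa^2<\ul\mu$, we can fix
$p\in(1,1+\nu]$ and $\lambda$ such that $p\kappa^2<\lambda<\ul\mu$. By
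\eqref{mean}, the exponential factor in \eqref{power} is then at most
$Me^{-\beta(t-s)}$, where $\beta:=(p-1)(\lambda-p\kappa^2)>0$ and
$M:=e^{(p-1)\lambda T_0}$.

For $n\in\N$, let $u_n$ solve \eqref{main} for $t>-n$, with
$u_n(-n)=\min(\psi(-n),1)$. Since $(\psi-1)_+\leq\psi^p$, Lemma \ref{lem} gives
$$0\leq\psi-u_n\leq K\psi^p\quad\text{for }t>-n,\qquad
\text{where }K:=M(1+C/\beta).$$
In particular $u_{n+1}(-n)\leq u_n(-n)$, and so $u_{n+1}\leq u_n$ for $t\geq-n$.
Thus $u_n$ decreases pointwise to a function $u$. By dominated convergence, $u$
satisfies \eqref{DL} for all $s<t$, so it solves \eqref{main} in $\R\times\R$.
The profile $\phi(z,t):=u(z+X(t),t)$ is nonincreasing in $z$, and
$$e^{-\kappa z}-Ke^{-p\kappa z}\leq\phi(z,t)\leq e^{-\kappa z}
\qquad\text{for all }z,t\in\R.$$
The upper bound gives the uniform limit at $+\infty$. The lower bound shows that
the nonincreasing function $m(z):=\inf_{t\in\R}\phi(z,t)$ is positive for large
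$z$. Hence $\theta:=m(-\infty)$ belongs to $(0,1]$.

The uniform limit at $-\infty$ amounts to $\theta=1$. To prove this, let
$s\to-\infty$ in \eqref{DL}:
\begin{equation}\label{entire}
u(x,t)=\int_0^\infty\!\!\int_\R e^{-Lr}G_r(y)\,
F\big(t-r,u(x-y,t-r)\big)\,dy\,dr.
\end{equation}
For $x=z+X(t)$, we have
$$u(x-y,t-r)\geq m\big(z-y+X(t)-X(t-r)\big)\geq m(z-y+r\|c\|_\infty).$$
Now $F$ is increasing in $u$ and bounded below by the continuous function
$F_0(u):=Lu+f_0(u)$. Taking the infimum over $t$ in \eqref{entire}, we get
$$m(z)\geq\int_0^\infty\!\!\int_\R e^{-Lr}G_r(y)\,
F_0\big(m(z-y+r\|c\|_\infty)\big)\,dy\,dr.$$
The kernel has mass $1/L$, so letting $z\to-\infty$ yields
$\theta\geq\theta+f_0(\theta)/L$ by dominated convergence. Since $f_0>0$ in
$(0,1)$, this forces $\theta=1$.

Lastly, let $h>0$. For each $\tau$, the inequality
$u(\cdot,\tau)\geq u(\cdot+h,\tau)$ is strict on a nonempty open set, because
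$u(\cdot,\tau)$ is continuous and has different limits at $\pm\infty$. As $F$
is strictly increasing in $u$ and the kernel is positive, \eqref{entire} gives
$u(x,t)>u(x+h,t)$ for all $x,t$.
\end{proof}

\subsection{Non-existence of waves when
\texorpdfstring{$\ul c<2\sqrt{\ul\mu}$}{the least mean speed is subcritical}}

We now apply Lemma \ref{lem} to a small step. Let $H_a$ denote the indicator
function of $(-\infty,a]$.

\begin{proof}[Proof of Theorem \ref{thm} part 2)]
Let $u$ be a wave with speed $c$ and profile $\phi$, and set $X(t):=\int_0^tc$.
Fix $\gamma\in(0,2\sqrt{\ul\mu})$. We claim that there are $T>0$ and
$\sigma\in(0,1)$ such that, for all $a,s\in\R$,
\begin{equation}\label{step}
u(s)\geq\sigma H_a\quad\Longrightarrow\quad u(s+T)\geq\sigma H_{a+\gamma T}.
\end{equation}

Take $\lambda\in(\gamma^2/4,\ul\mu)$ in \eqref{mean}. For $x\leq a+\gamma T$,
$$\big(S(s+T,s)H_a\big)(x)=e^{\int_s^{s+T}\mu}\int_{x-a}^\infty G_T(y)\,dy
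\geq e^{\lambda(T-T_0)}\,G_T(\gamma T+1).$$
The last quantity does not depend on $a$ or $s$, and equals
$e^{(\lambda-\gamma^2/4)T+o(T)}$ as $T\to+\infty$. Fix $T$ so that it is at
least $2$, and then $\sigma\in(0,1)$ so that $CT(\sigma e^{LT})^\nu\leq1/2$.

Let $v$ and $w$ be as in Lemma \ref{lem}, with $v_0=\sigma H_a$ and $p=1+\nu$.
Then $(v_0-1)_+=0$. For $s<\tau<s+T$, we have $v(\tau)\leq\sigma e^{LT}$ and
$S(s+T,\tau)v(\tau)=v(s+T)$. The lemma therefore gives
$$w(s+T)\geq\big(1-CT(\sigma e^{LT})^\nu\big)\,v(s+T)\geq\tfrac12\,v(s+T)
\geq\sigma H_{a+\gamma T}.$$
If $u(s)\geq\sigma H_a$, then $u\geq w$, and \eqref{step} follows.

By Definition \ref{def:wave}, there is $R>0$ such that, at all times,
$\phi\geq\sigma$ for $z\leq-R$ and $\phi<\sigma$ for $z\geq R$. Thus
$u(s)\geq\sigma H_{X(s)-R}$ for every $s$, and $n$ applications of \eqref{step}
give
$$u\big(X(s)-R+n\gamma T,\;s+nT\big)\geq\sigma.$$
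Hence $X(s)-R+n\gamma T<X(s+nT)+R$ for all $s\in\R$ and $n\geq1$, so that
$$\ul c\geq\inf_{s\in\R}\frac1{nT}\int_s^{s+nT}c\geq\gamma-\frac{2R}{nT}.$$
Letting $n\to\infty$ and then $\gamma\to2\sqrt{\ul\mu}$, we obtain
$\ul c\geq2\sqrt{\ul\mu}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
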